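\documentclass[aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SL}{SL(2,\mathbf{R})}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On Unitary Time Evolution in Gowdy $T^3$ Cosmologies beyond Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After gauge fixing, the polarized Gowdy $T^3$ model becomes a free scalar field on an expanding torus. Its evolution is known not to be unitary in any translation invariant Fock representation. Here both the invariance and the Fock assumptions are removed, and the sets of times that can be connected by unitary operators are determined exactly. In regular representations on separable Hilbert spaces they are the countable sets. In continuous irreducible representations they are the sets with at most two elements and the subsets of a lattice of spacing $\pi/2$. In Fock representations no two times can be connected. Thus no regular representation on a separable Hilbert space gives unitary evolution on any interval of time, before or after the constraint is imposed. Among time dependent rescalings of the field, only the known rescaling by the square root of time escapes this conclusion.
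\end{abstract}

\maketitle

\section{Introduction}

Midi-superspace models retain the field theoretic difficulties of quantum gravity in a setting where they can be analyzed exactly. In cosmology the standard example is the polarized Gowdy $T^3$ model \cite{gowdy}. Once an internal time $T$ is chosen, its local degrees of freedom are those of a free scalar field $\psi$ on a flat expanding background, for which Pierri constructed a Fock quantization \cite{pierri}.

Corichi, Cortez and Quevedo \cite{ccq} showed that evolution in $T$ is not unitarily implementable on Pierri's Fock space, and Torre \cite{torre} extended this to the subspace of physical states. The authors of \cite{ccq} asked whether another representation of the canonical commutation relations (CCR) could restore unitarity. Torre and Varadarajan had raised the possibility of more exotic representations in a related problem \cite{tv}.

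The question has since been answered for symmetric Fock representations. The rescaled field $\sqrt T\psi$ has a Fock quantization with unitary dynamics \cite{ccm}, unique among those with a translation invariant vacuum \cite{ccmv}. In the work closest to ours, Cortez, Mena Marug\'an and Velhinho \cite{cmv} proved that no other time dependent scaling, and in particular not $\psi$ itself, has a translation invariant Fock quantization with unitary dynamics. There are similar theorems for other cosmologies \cite{aa,review}; see \cite{recent,cc} for recent developments. These works take the vacuum to be Gaussian and apply Shale's criterion \cite{shale} mode by mode. They leave out non-Gaussian representations, where that criterion is unavailable. The omission matters, because transformations that violate it can be implemented on enlargements of Fock space \cite{lill} and, as we shall see, even in irreducible representations.

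In this work we answer the question without these restrictions. Call a set $S\subset(0,\infty)$ {\it unitary} in a representation if the evolution of $\psi$ between any two times in $S$ is unitarily implementable there. With the classes of representations defined in Sec.~\ref{sec:2}, we prove the following.

\begin{itemize}
\item[(A)] {\it $S$ is unitary in some regular representation on a separable Hilbert space if and only if $S$ is finite or countable.}
\item[(B)] {\it $S$ is unitary in some continuous irreducible representation if and only if $S$ has at most two elements or $T-T'\in\frac\pi2\Z$ for all $T,T'\in S$. The same is true for continuous factor representations.}
\item[(C)] {\it $S$ is unitary in some quasi-free representation, in particular in some Fock representation, if and only if $S$ has at most one element.}
\item[(D)] {\it If $\psi$ is replaced by $F(T)\psi$, an uncountable $S$ is unitary in some regular representation on a separable Hilbert space if and only if $F(T)/\sqrt T$ is constant on $S$.}
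\end{itemize}

No symmetry of the representation is assumed, and the evolution operators need not depend continuously or measurably on time. The obstructions in (A), (B) and (D) persist on physical states. The idea behind them is that a state which is almost invariant under two transformations of one mode forces the two matrices to almost preserve a common probability measure on the projective line. The expansion of the torus prevents this at high frequency.

The plan is the following. Section~\ref{sec:2} describes the model and its representations. In Sec.~\ref{sec:3a} we obtain the classical evolution at high frequency. The negative statements are proved in Sec.~\ref{sec:3b}, and the representations that make them sharp are constructed in Sec.~\ref{sec:3c}. Section~\ref{sec:4} discusses consequences and limitations.

\section{Canonical quantization}
\label{sec:2}

We start from the reduced model of \cite{pierri,ccq} and leave aside its global canonical pair, which plays no role here. The phase space $\Gamma$ consists of the smooth Cauchy data $v=(\psi,P)$ on the circle, with symplectic form $\Omega(v_1,v_2)=\oint(\psi_2P_1-\psi_1P_2)$ and equations of motion
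\begin{equation}
\partial_T\psi=P/T,\qquad \partial_TP=T\,\partial_\theta^2\psi,\qquad T>0 .
\label{eom}
\end{equation}
One constraint remains, $\oint P\,\partial_\theta\psi=0$, and it generates translations of $\theta$. We expand
\begin{align}
\psi&=\frac{q_0}{\sqrt{2\pi}}+\sum_{n\ge1}\frac{1}{\sqrt{\pi n}}\,(q_n^c\cos n\theta+q_n^s\sin n\theta),\nonumber\\
P&=\frac{p_0}{\sqrt{2\pi}}+\sum_{n\ge1}\sqrt{\frac n\pi}\,(p_n^c\cos n\theta+p_n^s\sin n\theta).
\end{align}
A point of $\Gamma$ is then a pair $v_0=(q_0,p_0)$ together with a rapidly decreasing sequence $v_n=(q_n^c,p_n^c,q_n^s,p_n^s)\in\R^4$. A matrix in $\SL$ acts on $\R^4$ by acting on each of the two canonical pairs.

The Weyl algebra $\cal A$ is generated by unitaries $W(v)$, $v\in\Gamma$, with
\begin{equation}
W(u)W(v)=e^{-\frac i2\Omega(u,v)}W(u+v).
\end{equation}
A representation $\Pi$ of $\cal A$ on a Hilbert space ${\cal H}\ne0$ is {\it regular} if $t\mapsto\Pi(W(tv))$ is strongly continuous for each $v$. This says just that the smeared field operators exist. It is {\it continuous} if $v\mapsto\Pi(W(v))$ is strongly continuous in the $C^\infty$ topology. It is a {\it factor} representation if $\Pi({\cal A})''$ has trivial center, as happens when $\Pi$ is irreducible. It is {\it quasi-free} if it has a cyclic vector $\Psi_0$ with
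\begin{equation}
\la\Psi_0,\Pi(W(v))\Psi_0\ra=e^{-\mu(v,v)/2},\qquad \Omega(u,v)^2\le4\mu(u,u)\mu(v,v),
\label{qf}
\end{equation}
for some real inner product $\mu$ on $\Gamma$. The Fock representation of any compatible complex structure is quasi-free.

We need some standard facts about a single frequency \cite{folland}. Let $w(z)$, $z\in\R^4$, be the Schr\"odinger representation on $L^2(\R^2)$, and let $\phi$ be the oscillator ground state, $\la\phi,w(z)\phi\ra=e^{-|z|^2/4}$. The tensor square of the metaplectic representation is a true unitary representation $M$ of $\SL$, with $M(g)w(z)M(g)^{-1}=w(gz)$. Put
\begin{equation}
R(a)=e^{ia\sigma_2}=\begin{pmatrix}\cos a&\sin a\\-\sin a&\cos a\end{pmatrix},\qquad
D(s)=e^{s\sigma_3}=\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix}.
\end{equation}
The operator $M(R(a))$ multiplies $\phi$ by a phase, and $\la\phi,M(D(s))\phi\ra=1/\cosh s$. The singular value decomposition therefore gives
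\begin{equation}
|\la M(g)\phi,M(h)\phi\ra|=\frac1{\cosh d(g,h)},\qquad d(g,h):=\ln\|g^{-1}h\| .
\label{overlap}
\end{equation}
Since $\|g\|=\|g^{-1}\|$ in $\SL$, $d$ is a left invariant pseudometric. Translations of $\theta$ act on $L^2(\R^2)$ by rotating the $(q^c,q^s)$ plane. They commute with $M$ and fix $\phi$.

Let $\Pi$ be regular. By the Stone--von Neumann theorem, its restriction to the $n$th mode is a multiple of $w$. It thus extends to a normal representation $\Pi_n$ of all bounded operators on $L^2(\R^2)$. Each unit vector $\Psi\in\cal H$ has a reduced density matrix $\rho_n[\Psi]$, defined by $\tr(\rho_n[\Psi]O)=\la\Psi,\Pi_n(O)\Psi\ra$, and
\begin{equation}
\|\rho_n[\Psi]-\rho_n[\Psi']\|_1\le2\|\Psi-\Psi'\|\qquad\text{for all }n.
\label{lip}
\end{equation}

\section{Functional Evolution}
\label{sec:3}

\subsection{The symplectic transformation at high frequency}
\label{sec:3a}

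We treat together all the field parametrizations considered in \cite{cmv},
\begin{equation}
\tilde\psi=F(T)\,\psi,\qquad \tilde P=P/F(T)+G(T)\,\psi,
\label{scal}
\end{equation}
where $F>0$ and $G$ are continuous. Define
\begin{equation}
f(T)=\ln\bigl(F(T)/\sqrt T\bigr).
\end{equation}
Pierri's variables are $F=1$, $G=0$, so that $f=-\frac12\ln T$. The proofs of (A), (B) and (C) use only that $f$ is injective.

Let $E(T,T')$ be the symplectic map of $\Gamma$ that takes the data $(\tilde\psi,\tilde P)$ at time $T'$ to those at time $T$. For Pierri's variables this is the transformation studied in \cite{ccq}, once solutions are identified with their data at $T'$. It obeys $E(T,T')E(T',T'')=E(T,T'')$, and it acts on the $n$th mode by a matrix $E_n(T,T')\in\SL$.

For $n\ge1$, Eq.~(\ref{eom}) reads $\dot q=np/T$, $\dot p=-nTq$. Hence $\zeta=(\sqrt T q,\,p/\sqrt T)$ satisfies $\dot\zeta=(in\sigma_2+\sigma_3/2T)\zeta$. Write the propagator of this equation as $R(n(T-T'))Z_n(T)$. Using $\sigma_3R(a)=R(-a)\sigma_3$ we find
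\begin{equation}
Z_n(T)=1+\int_{T'}^T\frac{dt}{2t}\,R(-2n(t-T'))\,\sigma_3Z_n(t).
\end{equation}
By Gronwall's inequality, $Z_n$ and $\dot Z_n$ are bounded independently of $n$ on compact time intervals. The rotation in the integrand has a primitive of norm $1/2n$, so an integration by parts gives $Z_n=1+O(1/n)$. Also, (\ref{scal}) acts on $(q,p)$ as $D(\ln F)+O(1/n)$. Therefore
\begin{equation}
E_n(T,T')=D(f(T))\,R\bigl(n(T-T')\bigr)\,D(-f(T'))+O(1/n),
\label{asym}
\end{equation}
uniformly for $T,T'$ in compact subsets of $(0,\infty)$.

\subsection{Obstructions to quantum implementability}
\label{sec:3b}

Let $g=(g_n)$ be a symplectic map of $\Gamma$ that acts mode by mode. A unitary $U$ {\it implements} $g$ in $\Pi$ if $U\Pi(W(v))U^{-1}=\Pi(W(gv))$ for all $v$. For regular $\Pi$ this implies, for every unit vector $\Psi$,
\begin{equation}
\rho_n[U\Psi]=g_n\cdot\rho_n[\Psi],\qquad\text{where}\quad h\cdot\rho:=M(h)\rho M(h)^{-1}.
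\label{cov}
\end{equation}
Property (\ref{cov}) is preserved by products and inverses.

The same property holds on physical states. Suppose that translations are unitarily implemented, and let ${\cal H}_p\neq0$ be the subspace of invariant vectors. Suppose only that $U$ is a unitary on ${\cal H}_p$ which evolves the gauge invariant observables of each frequency correctly. That is, $U\Pi_n(O)U^{-1}=\Pi_n(M(g_n)OM(g_n)^{-1})$ on ${\cal H}_p$ whenever $O$ commutes with translations. For $\Psi\in{\cal H}_p$, the two sides of (\ref{cov}) commute with translations and give the same expectation value to every such $O$. Taking $O$ to be their difference shows that they are equal. The negative parts of (A), (B) and (D) will use only (\ref{cov}), so they also hold for evolution on ${\cal H}_p$.

Our main tool is the following statement.

\medskip
{\it {\rm (L)} Let $A_j\to A$ and $B_j\to B$ in $\SL$. Suppose there are density matrices $\rho_j$ on $L^2(\R^2)$ with $\|A_j\cdot\rho_j-\rho_j\|_1\to0$ and $\|B_j\cdot\rho_j-\rho_j\|_1\to0$. Then $A$ and $B$ preserve a common probability measure on the projective line $\R P^1$.}
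\medskip

To prove it we pass to square roots of density matrices, a device familiar from the theory of amenable representations \cite{bekka}. The map $K\mapsto\tr(Kw(z))$ extends to an isometry from the Hilbert--Schmidt operators to $L^2(\R^4,d^4z/4\pi^2)$ \cite{folland}. Let $\chi_\rho$ be the image of $\rho^{1/2}$. Then $|\chi_\rho|^2$ is a probability density, and $\chi_{h\cdot\rho}(z)=\chi_\rho(h^{-1}z)$. Let $\nu_\rho$ be the distribution, under this density, of the line spanned by $(q^c,p^c)$. It satisfies $\nu_{h\cdot\rho}=h\nu_\rho$. In total variation norm,
\begin{equation}
\|\nu_\rho-\nu_{\rho'}\|\le\bigl\||\chi_\rho|^2-|\chi_{\rho'}|^2\bigr\|_{L^1}\le2\|\rho^{1/2}-\rho'^{1/2}\|_2\le2\|\rho-\rho'\|_1^{1/2}.
\end{equation}
The second step is the Cauchy--Schwarz inequality and the third is the Powers--St\o rmer inequality \cite{ps}. Thus $\|A_j\nu_{\rho_j}-\nu_{\rho_j}\|\to0$, and likewise for $B_j$. As $\R P^1$ is compact, a subsequence of $\nu_{\rho_j}$ converges weakly to a probability measure $\nu$. The actions of $A_j$ and $B_j$ on $\R P^1$ converge uniformly, so $A\nu=B\nu=\nu$. This proves (L). No bound on the energy of the $\rho_j$ has been used.

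\medskip
\noindent{\it Separable representations.}
Let $\Pi$ be regular and $\cal H$ separable, and suppose that an uncountable set $S$ is unitary. Fix $T_0\in S$, and for each $T\in S$ choose an implementer $U_T$ of $E(T,T_0)$. With the strong topology, the unitary group of a separable Hilbert space is metrizable and second countable. The uncountable set of pairs $(T,U_T)$ therefore has a point that is not isolated. So there are $T_*\in S$ and $T_j\in S\setminus\{T_*\}$ with $T_j\to T_*$ and
\begin{equation}
V_j:=U_{T_j}U_{T_*}^{-1}\to1\quad\text{strongly}.
\label{acc}
\end{equation}
The operator $V_j$ implements $E(T_j,T_*)$. Take any $T\in S$ and let $U$ implement $E(T,T_*)$. Then $UV_jU^{-1}\to1$ strongly as well.

We look at the frequency $n_j=\lceil1/|T_j-T_*|\rceil$, which tends to infinity. After passing to a subsequence, $n_j(T_j-T_*)\to\epsilon$ with $\epsilon=\pm1$, and $n_j(T-T_*)$ converges modulo $2\pi$. Since rotations commute, (\ref{asym}) gives
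\begin{align}
A_j&:=E_{n_j}(T_j,T_*)\;\to\;D(f(T_*))R(\epsilon)D(-f(T_*)),\nonumber\\
B_j&:=E_{n_j}(T,T_*)\,A_j\,E_{n_j}(T,T_*)^{-1}\;\to\;D(f(T))R(\epsilon)D(-f(T)).
\end{align}
Fix a unit vector $\Psi$ and put $\rho_j=\rho_{n_j}[\Psi]$. By (\ref{lip}) and (\ref{cov}),
\begin{equation}
\|A_j\cdot\rho_j-\rho_j\|_1\le2\|V_j\Psi-\Psi\|,\qquad
\|B_j\cdot\rho_j-\rho_j\|_1\le2\|UV_jU^{-1}\Psi-\Psi\|,
\end{equation}
and both bounds tend to zero. By (L), the two limit matrices preserve a common probability measure $\nu$.

Now $R(\epsilon)$ is an irrational rotation of $\R P^1=\R/\pi\Z$, so its only invariant probability measure is the uniform one, $\lambda$. Hence $D(f(T_*))\lambda=\nu=D(f(T))\lambda$. But $D(s)$ takes the arc of slopes $[-1,1]$ to the arc $[-e^{-2s},e^{-2s}]$, so it preserves $\lambda$ only if $s=0$. Therefore $f(T)=f(T_*)$ for every $T\in S$. This is the necessity part of (D), and for injective $f$ it gives the necessity part of (A).

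\medskip
\noindent{\it Factor representations.}
Let $\Pi$ be a continuous factor representation. We first show, by the usual argument for observables at infinity \cite{br}, that any two unit vectors satisfy
\begin{equation}
\|\rho_n[\Psi]-\rho_n[\Psi']\|_1\to0\qquad(n\to\infty).
\label{tail}
\end{equation}
Otherwise there are $n_j\to\infty$ and operators $O_j$, $\|O_j\|\le1$, such that the expectation values of $\Pi_{n_j}(O_j)$ in $\Psi$ and $\Psi'$ differ by at least some $\delta>0$. Let $O\in\Pi({\cal A})''$ be a weak cluster point of this sequence. For each $v$, the operator $\Pi_{n_j}(O_j)$ commutes with $\Pi(W(v-v_{n_j}))$. By continuity the latter converges strongly, together with its adjoint, to $\Pi(W(v))$. So $O$ is central, hence a scalar, and its two expectation values cannot differ. This proves (\ref{tail}).

Suppose that three distinct times form a unitary set. Label them so that $s=f(T_1)-f(T_2)$ and $t=f(T_2)-f(T_3)$ are positive, and put $\alpha=T_2-T_1$, $\beta=T_3-T_2$. Fix an integer $m\ge1$ and write $a=m\alpha$, $b=m\beta$. By recurrence on the two-torus there are $n_j\to\infty$ with $n_j(\alpha,\beta)\to(a,b)$ modulo $2\pi$. Then $E_{n_j}(T_2,T_1)$ and $E_{n_j}(T_3,T_2)$ converge to
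\begin{equation}
A=D(f(T_2))R(a)D(-f(T_1)),\qquad B=D(f(T_3))R(b)D(-f(T_2)).
\end{equation}
By (\ref{cov}), (\ref{tail}) and (L), these matrices preserve a common probability measure $\nu$. Their traces are
\begin{equation}
\tr A=2\cosh s\cos a,\quad \tr B=2\cosh t\cos b,\quad \tr BA=2\cosh(s+t)\cos(a+b).
\label{traces}
\end{equation}

Furstenberg's lemma \cite{furst} states that if a subgroup of $\SL$ preserves a probability measure on $\R P^1$, then either the subgroup is relatively compact or the measure is supported on at most two points. In the first case $A$ and $B$ lie in a conjugate of $SO(2)$ and commute. In the second case, either they have a common eigenvector, or two of the matrices $A$, $B$, $BA$ exchange two lines and are thus traceless. In view of (\ref{traces}), we have
\begin{equation}
\tr(ABA^{-1}B^{-1})=2\qquad\text{or}\qquad a,b\in\tfrac\pi2\Z .
\label{alt}
\end{equation}
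The trace of the commutator is $x^2+y^2+z^2-xyz-2$, where $x,y,z$ are the three traces (\ref{traces}). We insert the identities
\begin{gather*}
2\cos a\cos b\cos(a+b)=2-\sin^2a-\sin^2b-\sin^2(a+b),\\
\cosh^2s+\cosh^2t+\cosh^2(s+t)-2\cosh s\cosh t\cosh(s+t)=1,
\end{gather*}
and use the addition formula for $\cosh$. The result is
\begin{gather}
\tr(ABA^{-1}B^{-1})-2=4\sinh s\,\sinh t\,\sinh(s+t)\;Q(m),\nonumber\\
Q(m)=k_1\sin^2m\alpha+k_2\sin^2m\beta-k_3\sin^2m(\alpha+\beta),
\end{gather}
with $k_1=\coth s$, $k_2=\coth t$ and $k_3=\coth(s+t)$. Note that $0<k_3<\min(k_1,k_2)$.

Assume that $\alpha$ and $\beta$ are not both in $\frac\pi2\Z$. Let $\bar Q_r$ be the mean of $Q(m)$ over the positive multiples $m$ of $r$. The mean of $\sin^2m\gamma$ over $m\ge1$ is $0$ if $\gamma\in\pi\Z$ and $1/2$ otherwise. At most one of $\alpha$, $\beta$, $\alpha+\beta$ lies in $\pi\Z$, so $\bar Q_1>0$. By (\ref{alt}), $Q(m)=0$ unless $m\alpha,m\beta\in\frac\pi2\Z$. Such $m$ must therefore exist, and they are the multiples of some $r\ge2$. It follows that
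\begin{equation}
\bar Q_r=r\,\bar Q_1\ge2\bar Q_1>0 .
\label{mean}
\end{equation}
If one of the three angles lies in $\pi\Z$, then $Q$ is a multiple of a single squared sine, and $\bar Q_r$ equals $0$ or $\bar Q_1$. If none does, then $\bar Q_r\le\frac12(k_1+k_2)<k_1+k_2-k_3=2\bar Q_1$. Both cases contradict (\ref{mean}). Hence $\alpha,\beta\in\frac\pi2\Z$. Applying this to every triple in $S$ gives the necessity part of (B).

\medskip
\noindent{\it Quasi-free representations.}
Let $\Pi$ be given by (\ref{qf}), and let $g=E(T,T')$ with $s=f(T)-f(T')\neq0$. Choose increasing $n_j$ with $n_j(T-T')\to0$ modulo $2\pi$. Then $g_{n_j}\to D(s)$. After discarding finitely many $j$, the map $g$ has an eigenvector in the mode $n_j$ with real eigenvalue $\lambda_j\to e^{|s|}$. These eigenvectors are linearly independent. The Gram--Schmidt process turns them into a $\mu$-orthonormal sequence $u_j$ such that $gu_j-\lambda_ju_j$ lies in the span of $u_1,\dots,u_{j-1}$. Consequently
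\begin{equation}
\mu(gu_j,gu_j)\ge\lambda_j^2\to e^{2|s|}>1 .
\label{grow}
\end{equation}
For each $v$, the functionals $\mu(\cdot,v)$ and $\Omega(\cdot,v)$ are $\mu$-bounded, so they tend to zero on $u_j$. Taking matrix elements between the vectors $\Pi(W(v))\Psi_0$, we see that $\Pi(W(u_j))\to e^{-1/2}\,1$ weakly. If $U$ implemented $g$, we would have
\begin{equation}
e^{-\mu(gu_j,gu_j)/2}=\la U^{-1}\Psi_0,\Pi(W(u_j))U^{-1}\Psi_0\ra\to e^{-1/2},
\end{equation}
contrary to (\ref{grow}). A set with one element is trivially unitary, so (C) is proved.

\subsection{Implementing representations}
\label{sec:3c}

Suppose first that $f$ equals a constant $f_0$ on $S$. Take the Fock representation whose vacuum is $M(D(f_0))\phi$ in each mode $n\ge1$, with the Schr\"odinger representation for the zero mode. By (\ref{asym}), the antilinear Bogoliubov coefficients of $E(T,T')$ are $O(1/n)$ for $T,T'\in S$. They are square summable, so $S$ is unitary by Shale's criterion \cite{shale}. This is the mechanism of \cite{ccm}, and it completes (D).

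Next let $S$ be countable, and let ${\cal G}_S$ be the countable group generated by the maps $E(T,T')$, $T,T'\in S$. We use the standard covariant representation from the theory of crossed products. If $\Pi^0$ is Pierri's representation, put
\begin{equation}
\Pi(W(v))=\bigoplus_{g\in{\cal G}_S}\Pi^0(W(g^{-1}v)).
\label{sum}
\end{equation}
This representation is regular and its Hilbert space is separable. The shift $(U_h\Psi)_g=\Psi_{h^{-1}g}$ implements $h\in{\cal G}_S$. This completes (A).

It remains to construct the irreducible representations of (B). We shall divide the modes into long blocks and place in each block an almost invariant superposition of squeezed states. For an earlier use of amenability in forming infinite tensor products of representations, see \cite{bc}.

Let $\cal G$ be the group of sequences $x=(x_n)_{n\ge1}$ in $\SL$ with $\|x\|_\infty=\sup_n\|x_n\|<\infty$. By (\ref{asym}) it contains each $E(T,T')$, with the zero mode omitted. Write $x\sim y$ if $\sum_nd(x_n,y_n)^2<\infty$. This is Shale's condition expressed as a finite distance between vacua (compare \cite{cc}). Left multiplication respects this equivalence relation. We claim the following.

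\medskip
{\it Let $g^1,g^2,\dots$ be countably many of the maps $E(T,T')$. Let $X\subset\cal G$ be a countable set of pairwise inequivalent elements whose classes are permuted by each $g^i$, and let $g^i*x\in X$ represent the class of $g^ix$. Suppose that there are finite nonempty sets $Y_k\subset X$ with
\begin{equation}
|(g^i*Y_k)\,\triangle\,Y_k|\le4^{-k}|Y_k|\qquad\text{for } i\le k .
\label{folner}
\end{equation}
Then all the $g^i$ are implemented in one continuous irreducible representation.}
\medskip

For a block $I=\{N+1,\dots,N'\}$, let $M_I$ and $w_I$ be the tensor products of $M$ and $w$ over $n\in I$, and put $\Phi_I(x)=\bigotimes_{n\in I}M(x_n)\phi$. Then $M_I(g)\Phi_I(x)=\Phi_I(gx)$. For distinct $x,y\in X$ and fixed $N$, Eq.~(\ref{overlap}) gives
\begin{equation}
\la\Phi_I(x),\Phi_I(y)\ra\to0\qquad(N'\to\infty).
\label{orth}
\end{equation}
For equivalent sequences we must also control the phase of the overlap. Given $i$ and $x\in X$, consider
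\begin{equation}
c_N=\prod_{n=1}^N\la M((g^i*x)_n)\phi,\,M(g^i_nx_n)\phi\ra .
\end{equation}
By (\ref{overlap}), $|c_N|$ lies between a positive constant and $1$. A diagonal argument gives an infinite set $\cal N$ of integers along which $c_N$ has a nonzero limit, simultaneously for the countably many pairs $(i,x)$. The overlap on $I$ is $c_{N'}/c_N$. Therefore
\begin{equation}
\sup_{N'\in{\cal N},\,N'>N}\|\Phi_I(g^ix)-\Phi_I(g^i*x)\|\to0\qquad(N\to\infty,\ N\in\cal N).
\label{phase}
\end{equation}

Put $C_k=|Y_k|^{1/2}\max_{x\in Y_k}\|x\|_\infty$. Choose $N_1<N_2<\cdots$ in $\cal N$, with blocks $I_k=\{N_k+1,\dots,N_{k+1}\}$, so that:
\begin{itemize}
\item[(i)] $N_k\ge2^kC_k$;
\item[(ii)] at $N=N_k$, the supremum in (\ref{phase}) is at most $2^{-k}|Y_k|^{-1/2}$ for $i\le k$ and $x\in Y_k$;
\item[(iii)] the Gram matrix of the vectors $\Phi_{I_k}(x)$, with $x\in Y_k\cup\bigcup_{i\le k}g^i*Y_k$, has its spectrum in $[1/4,4]$.
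\end{itemize}
This can be done inductively. Conditions (i) and (ii) hold for all large $N_k$. Once $N_k$ is fixed, (iii) holds for all large $N_{k+1}$ by (\ref{orth}).

By (iii), the vector $\sum_{x\in Y_k}\Phi_{I_k}(x)$ has norm at least $\frac12|Y_k|^{1/2}$. Let $\Phi_k$ be its normalization. For $i\le k$, conditions (ii), (iii) and (\ref{folner}) give
\begin{equation}
\|M_{I_k}(g^i)\Phi_k-\Phi_k\|\le\frac{2}{|Y_k|^{1/2}}\Bigl(2^{-k}|Y_k|^{1/2}+2\,|(g^i*Y_k)\triangle Y_k|^{1/2}\Bigr)\le6\cdot2^{-k}.
\label{estM}
\end{equation}
Let $\|v\|^2=|v_0|^2+\sum_nn^2|v_n|^2$, which defines a continuous norm on $\Gamma$, and let $v_I$ be the part of $v$ in the block $I$. The Gaussian expectation value of $w$ implies $\|(w_I(v_I)-1)\Phi_I(x)\|\le\|x\|_\infty|v_I|$. Since $|v_{I_k}|\le\|v\|/N_k$, condition (i) gives
\begin{equation}
\|w_{I_k}(v_{I_k})\Phi_k-\Phi_k\|\le2C_k|v_{I_k}|\le2^{1-k}\|v\| .
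\label{estW}
\end{equation}
The remaining modes form a finite block $I_0=\{0,\dots,N_1\}$. There we take the ground state as $\Phi_0$, and any metaplectic operator of $g^i$ as $M_{I_0}(g^i)$.

Let $\cal H$ be the incomplete tensor product of the block Hilbert spaces along $\Phi=\bigotimes_{k\ge0}\Phi_k$. We use two facts about it \cite{vn}. First, the operators acting on finitely many factors act irreducibly. Second, if $u_k$ are unitaries with $\sum_k\|u_k\Phi_k-\Phi_k\|<\infty$, their finite tensor products converge strongly to a unitary $\bigotimes_ku_k$. By (\ref{estM}) and (\ref{estW}) we may thus define
\begin{equation}
\Pi(W(v))=\bigotimes_{k\ge0}w_{I_k}(v_{I_k}),\qquad U_i=\bigotimes_{k\ge0}M_{I_k}(g^i).
\end{equation}
The Weyl relations and the identity $U_i\Pi(W(v))U_i^{-1}=\Pi(W(g^iv))$ pass to the strong limit. The representation is irreducible, because the Weyl operators of finitely many blocks generate all bounded operators on those factors. By (\ref{estW}), $\|\Pi(W(v))\Phi-\Phi\|\le3\|v\|$. The Weyl relations extend this continuity to the total set of vectors $\Pi(W(u))\Phi$, so $\Pi$ is continuous. The claim is proved. Moreover, translations fix every $\Phi_k$ and commute with every $M_{I_k}(g^i)$. Hence $\Phi$ is a physical state and the $U_i$ preserve ${\cal H}_p$.

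We now check the hypotheses in the two cases of (B). If $S=\{T,T'\}$, it is enough to implement $g=E(T,T')$. Let $X$ consist of representatives of the classes of the integer powers of $g$. If $X$ is finite, take $Y_k=X$. Otherwise $g$ acts on $X\cong\Z$ as a shift, and long intervals satisfy (\ref{folner}).

If all differences in $S$ lie in $\frac\pi2\Z$, then $S$ is countable. Let $\Lambda$ be the additive group generated by $f(S)$. For $s,s'\in\Lambda$, let $x(s,s')$ be the sequence equal to $D(s)$ for even $n$ and to $D(s')$ for odd $n$. These sequences are pairwise inequivalent, and we take them as $X$. Let $T-T'=l\pi/2$ and $\delta=f(T)-f(T')$. The matrix $R(nl\pi/2)$ is $\pm1$ if $nl$ is even, and it conjugates $D(s)$ to $D(-s)$ if $nl$ is odd. Neither right multiplication by rotations nor errors of order $1/n$ change a class. So (\ref{asym}) yields
\begin{equation}
E(T,T')*x(s,s')=\begin{cases}x(s+\delta,\;s'+\delta),&l\text{ even},\\ x(s+\delta,\;f(T)+f(T')-s'),&l\text{ odd}.\end{cases}
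\end{equation}
The first $k$ of these maps involve only a finitely generated subgroup of $\Lambda$, which is isomorphic to some $\Z^r$. Let $s$ and $s'$ range over the cube $\{-L,\dots,L\}^r$ in it. The cube is invariant under $s\mapsto-s$, and a fixed translation moves a fraction $O(1/L)$ of its points outside it. For large $L$ this gives a set $Y_k$ satisfying (\ref{folner}). The proof of (B) is complete.

\section{Discussion and Conclusions}
\label{sec:4}

We have determined which sets of times can be connected unitarily in the polarized Gowdy $T^3$ model. Leaving Fock space does gain something, since any single step of the evolution becomes unitary in a suitable irreducible representation. However, a generic third time already defeats all continuous irreducible representations, and uncountably many times defeat all regular separable ones.

\medskip
\noindent{\it Canonical Quantum Gravity.}
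The question of \cite{ccq} has a negative answer for every representation in which the smeared fields exist and the Hilbert space is separable. Imposing the constraint does not change this. Separability can be given up, by using (\ref{sum}) with $S=(0,\infty)$, but no Schr\"odinger equation results. Indeed, separability was used only to obtain (\ref{acc}). The rest of that argument shows that in no regular representation can implementers of Pierri's $E(T_j,T_*)$ converge strongly to the identity along a sequence $T_j\to T_*$, $T_j\ne T_*$.

By (D), unitarity on an interval forces the scaling $\sqrt T\psi$ of \cite{ccm} there, up to a constant factor. The Fock and symmetry assumptions under which this scaling was singled out in \cite{cmv} are therefore unnecessary. We do not claim uniqueness of the representation of the rescaled field outside the class considered in \cite{ccmv}. Nor do our results cover non-regular (polymer) representations, nonlinear changes of variables, or other choices of internal time. They are compatible with a Heisenberg picture without evolution operators \cite{torre}, and with the generalized unitarity of \cite{aa}, in which the representation changes with time.

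\medskip
\noindent{\it Quantum Fields on Expanding Backgrounds.}
The obstruction in (A) is not special to this model. Consider a minimally coupled field of mass $m$ on the spacetime $a(T)^2(-dT^2+h)$, where $a>0$ is smooth and $h$ is any Riemannian metric on a closed manifold of dimension $d\ge2$. Put $b=a^{d-1}$. A real eigenmode of the Laplacian with frequency $\omega_n>0$ obeys
\begin{equation}
\dot q=\omega_np/b,\qquad \dot p=-b\,(\omega_n+m^2a^2/\omega_n)\,q .
\end{equation}
The computation of Sec.~\ref{sec:3a}, with $\zeta=(\sqrt b\,q,\,p/\sqrt b)$, gives (\ref{asym}) with $\omega_n$ in place of $n$ and $f=-\frac12\ln b$. The proof of (L) applies equally to one oscillator. By Weyl's law $\omega_{n+1}/\omega_n\to1$, so we can still choose $n_j$ with $\omega_{n_j}|T_j-T_*|\to1$. Hence an uncountable set of times can be unitary in a regular separable representation only if the scale factor is constant on it.

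Our arguments rely on a decomposition into independent modes. They do not settle whether a non-Fock representation can implement the evolution between arbitrary curved Cauchy surfaces of a static spacetime, which is the problem considered in \cite{tv}.

\end{document}
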